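# Robust regression with no assumption on the design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Median-of-means methods learn from heavy-tailed, corrupted data, but their guarantees assume a small-ball or $L_4$–$L_2$ condition on the covariates. We remove this condition for every convex class and every countable family of convex classes. If $\mathbb E[Y^2\mid X]\le\sigma^2$, a single estimator satisfies an exact oracle inequality with remainder of order $\sigma^2(D+k+\log(1/\delta))/N$. Here $k$ is the number of adversarial outliers and $D$ is the complexity of the class in fixed-design Gaussian regression. For linear regression this determines the minimax rate, which was open even without outliers. An ensemble of least-squares fits on subsamples attains the rate with a number of fits polynomial in $e^k/\delta$ and $\log N$. Under the noisy XOR assumption, time polynomial in $\log(1/\delta)$ is impossible. The main tool is a new inequality: clipping the coordinates of a convex set does not increase its localized complexity, up to constants.

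## 1. The problem and what was known

Let $(X,Y)\sim P$ take values in $\mathcal X\times\mathbb R$, and let $R(f)=\mathbb E(Y-f(X))^2$. A clean i.i.d. sample $Z_1,\dots,Z_N$ is drawn. An adversary inspects it and replaces at most $k$ points by arbitrary ones. We write $P_N$ for the clean empirical measure and $\widehat P$ for the observed one.

Throughout, $[t]_\tau=\max(-\tau,\min(t,\tau))$ and $[t]=[t]_1$. The $\gamma_i$ are independent standard Gaussians, the $\varepsilon_i$ are independent uniform signs, and $C$ denotes universal constants. As is customary, we ignore measurability issues.

Kwon, Lecué and Lerasle [1] seek to recover, from corrupted heavy-tailed data, the performance of a well-tuned method on clean data. They train on subsamples and select by a minmax rule. Under an $L_4$–$L_2$ condition, with $V\gtrsim k+\log(1/\delta)$ blocks, they obtain the rate of the base method at sample size $N/V$. For a $d$-dimensional model this is $dV/N$. The best previous results fall into two groups.

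**With assumptions on the design.** Additive rates such as $(d+V)/N$ are known for convex classes under small-ball or norm-equivalence conditions [2, 3, 4]. Results for other classes assume uniform integrability [5], or a Bernstein condition and a known $L_2$ metric [6]. The small-ball condition fails with dimension-free constants already for histograms and wavelets [7].

**Without such assumptions.** Mourtada, Vaškevičius and Zhivotovskiy [8] assume only

$$\mathbb E[Y^2\mid X]\le\sigma^2\quad\text{a.s.},\tag{1}$$

and show that this assumption is necessary. For linear regression without outliers they obtain the excess risk

$$C\sigma^2\,\frac{d\log(N/d)+\log(1/\delta)}{N}.$$

Their estimator is inefficient and depends on $\delta$. They also obtain the optimal rate for finite dictionaries. In November 2026, [9] still lists the displayed bound as the best known and its optimality as unresolved.

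The rate $d/N$ is known in expectation, but the estimators attaining it fail with constant probability [8]. The efficient high-probability method of [10] needs bounded responses, and its bound depends on the norms of the covariates and of the comparator.

## 2. New results

For a convex class $F$ and $g\in F$, define

$$D_N(F,g)=\sup_{m\le N}\ \sup_{x_1,\dots,x_m}\ \mathbb E\sup_{f\in F}\sum_{i=1}^m\left(2\gamma_i\frac{(f-g)(x_i)}{\sigma}-\frac{(f-g)(x_i)^2}{\sigma^2}\right),$$

and let $D_N(F)=\sup_{g\in F}D_N(F,g)$. The points $x_i$ may repeat.

In the model $y_i=g(x_i)+\sigma\gamma_i$, this quantity is the expected drop in the residual sum of squares, in units of $\sigma^2$, when $g$ is replaced by the least-squares fit. It is a Gaussian version of the offset complexity of [11]. For a $d$-dimensional linear space it is at most $d$.

**Theorem 1 (exact oracle inequality).** Let $(F_j)$ be countably many convex classes of real functions, and let $\pi_j>0$ satisfy $\sum_j\pi_j\le1$. There is an estimator $\hat f$, depending only on these and on $\sigma$, with the following property. For every $P$ satisfying (1), every $k$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,

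$$R(\hat f)\le\inf_j\inf_{g\in F_j}\left\{R(g)+C\sigma^2\,\frac{D_N(F_j)+\log(1/\pi_j)+k+\log(2/\delta)}{N}\right\}.$$

For a single class $F$, one may replace $D_N(F)$ by $D_N(F,g)$.

The functions may be unbounded, the law of $X$ is arbitrary and unknown, and the models may be misspecified. The estimator knows neither $k$ nor $\delta$.

**Corollary 2.** Assume (1) and put $V=k+\log(2/\delta)$. Each of the following bounds is attainable with probability at least $1-\delta$.

**(a) Linear regression in $\mathbb R^d$.** The excess risk is at most $C\sigma^2(d+V)/N$. For $\delta\le1/8$, the minimax excess risk at confidence $1-\delta$ has order $\sigma^2\min\{1,(d+V)/N\}$.

**(b) Sparse aggregation.** For arbitrary functions $f_1,\dots,f_d$,

$$R(\hat f)\le\inf_{\beta\in\mathbb R^d}\left\{R\Big(\sum_j\beta_jf_j\Big)+C\sigma^2\frac{\|\beta\|_0\log(ed/\|\beta\|_0)+V}{N}\right\}.$$

**(c) Isotonic regression.** With $g$ ranging over nondecreasing step functions on $\mathbb R$ with $q(g)\le N$ pieces,

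$$R(\hat f)\le\inf_g\left\{R(g)+C\sigma^2\frac{q(g)\log(eN/q(g))+V}{N}\right\}.$$

In a well-specified model it suffices to bound the noise rather than the response.

**Theorem 3 (unbounded signal).** Let $F$ be convex. Suppose $Y=f^*(X)+\xi$, where $f^*\in F$, $\mathbb E[\xi\mid X]=0$ and $\mathbb E[\xi^2\mid X]\le\sigma^2$. There is an estimator $\hat f\in F$, depending only on $F$ and $\sigma$, such that with probability at least $1-\delta$,

$$P\min\{(\hat f-f^*)^2,\sigma^2\}\le C\sigma^2\,\frac{D_N(F,f^*)+k+\log(2/\delta)}{N}.$$

The next result realizes the programme of [1] for least squares, at additive cost. Call the corruption *non-anticipating* if, for each $i$, the first $i$ observed points are independent of $(Z_{i+1},\dots,Z_N)$. This includes outliers whose positions and values are independent of the clean data.

**Theorem 4 (subsampling ensemble).** Assume (1), let $F$ be convex, and let the corruption be non-anticipating. Given $\sigma$ and $V\ge k+\log(2/\delta)$, an algorithm making $e^{CV}\log^C(eN)$ weighted least-squares fits over $F$ achieves, with probability at least $1-\delta$,

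$$R(\hat f)\le\inf_FR+C\sigma^2\frac{D_N(F)+V}{N}.$$

For linear regression without outliers, this gives the optimal rate in $\mathrm{poly}(N,d,1/\delta)$ arithmetic operations. To show that $1/\delta$ cannot be replaced by $\log(1/\delta)$, we use a standard hardness assumption; see [12, 13] for closely related forms.

**Noisy XOR assumption.** There are $\nu\in(0,1/2)$ and $c>0$ such that the following holds for every large constant $K$. Draw $\omega$ uniformly from $\{\pm1\}^n$. An example is a pair $(I,Y)$, where $I$ is a uniform $K$-subset of $\{1,\dots,n\}$ and $Y$ is $\prod_{i\in I}\omega_i$, flipped with probability $\nu$. No polynomial-time algorithm distinguishes $\lfloor n^{cK}\rfloor$ such examples from examples with uniform labels, with advantage $1/2$ for all large $n$.

**Theorem 5 (high confidence is hard).** Under this assumption, there is no constant $a\ge1$ for which a $\mathrm{poly}(N,d,\log(1/\delta))$-time algorithm does the following. From $N$ uncorrupted samples of any distribution on $\{0,1\}^d\times\{\pm1\}$, it returns an efficiently evaluable predictor whose excess risk over linear functions is at most $a(d^a+\log(1/\delta))/N$, with probability at least $1-\delta$.

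**Scope.** The constants are large and $\sigma$ must be known. The complexity $D_N$ is a worst case over designs, and we do not claim that it is minimax for every convex class. For well-behaved designs, the bounds of [2, 3] can be smaller. Only Theorem 5 rests on an unproved assumption.

## 3. Clipping a convex set

For a nonempty $\mathcal V\subset\mathbb R^n$, let $\mathcal V_T$ be its projection onto the coordinates in $T$. Put

$$\Gamma(\mathcal V)=\mathbb E\sup_{v\in\mathcal V}\big(2\langle\gamma,v\rangle-|v|^2\big),\qquad \Gamma^*(\mathcal V)=\max_T\sup_{0\le c\le1}\Gamma(c\mathcal V_T).$$

**Theorem 6 (clipping inequality).** If $\mathcal V$ is convex and $K\ge1$, then with $C_K=12800K^4$,

$$\mathbb E\exp\left(\frac1{C_K}\sup_{v\in\mathcal V}\sum_{i=1}^n\big(K\varepsilon_i[v_i]-[v_i]^2\big)\right)\le\exp\Gamma^*(\mathcal V).$$

The usual contraction principle does not give this. It unclips the linear term but leaves the penalty clipped, so its bound is infinite even for a line.

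Convexity is essential. If $\omega^{(j)}$ enumerates $\{\pm1\}^n$, the set $\{2^j\omega^{(j)}\}$ has $\Gamma^*\le C$, while the supremum above equals $(K-1)n$.

*Proof.* By monotone convergence we may assume $\mathcal V$ is compact. Put

$$\lambda=\frac1{8K},\qquad p=\frac{\lambda}{4K},\qquad \tau=80K=\frac{20\lambda}{p}.$$

Define two random functions on $\mathbb R$:

$$L(t)=\begin{cases}1+\varepsilon[t]&\text{with probability }\lambda,\\ e^{-t^2}&\text{with probability }2p,\\1&\text{otherwise,}\end{cases}\qquad \tilde L(t)=\begin{cases}e^{\tau\gamma t-\tau^2t^2/2-t^2}&\text{with probability }p,\\1&\text{otherwise.}\end{cases}$$

Every realization is log-concave, bounded and locally Lipschitz, and equals $1$ at $0$. Both laws are invariant under $t\mapsto-t$.

**Step 1: a pointwise inequality.** We claim that for all $t>0$ with $t\ne1$ and all $r\in\mathbb R$,

$$\mathbb E\big(L'(t)+rL(t)\big)_+\le\mathbb E\big(\tilde L'(t)+r\tilde L(t)\big)_+.\tag{2}$$

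Define the nonnegative quantities

$$A=r_+-e^{-t^2}(r-2t)_+,\qquad B=e^{-t^2}\,\mathbb E(\tau\gamma-|r-2t|)_+,\qquad \Delta=\tfrac12\big(|1+rt|-|r|\big)_+\mathbf 1_{t<1}.$$

The left side of (2) equals $r_++\lambda\Delta-2pA$. By a Gaussian change of mean, the right side equals

$$(1-p)r_++pe^{-t^2}\,\mathbb E(\tau\gamma+r-2t)_+=r_++p(B-A).$$

So we need $\lambda\Delta\le p(A+B)$. We may assume $\Delta>0$, which forces $t<1$ and $r>-1$. Since $\Delta\le1/2$, it suffices to show $A+B\ge\tau/40$.

- If $r\le\tau$, then $|r-2t|\le\tau$. Hence $B\ge e^{-1}\tau\,\mathbb E(\gamma-1)_+\ge\tau/40$.
- If $r>\tau$, then $\Delta>0$ forces $t>1-1/r>1/2$. Hence $A\ge\tau(1-e^{-1/4})\ge\tau/40$.

**Step 2: one coordinate.** Let $M>0$ be bounded and log-concave on $\mathbb R$. The function $ML$ is unimodal and locally Lipschitz, so

$$\sup ML=M(0)+\int_0^\infty\big((ML)'\big)_++\int_{-\infty}^0\big(-(ML)'\big)_+.$$

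The same identity holds for $\tilde L$. We have $(ML)'=M\,(L'+rL)$ with $r=(\log M)'$. Thus (2) and reflection symmetry give

$$\mathbb E\sup_tM(t)L(t)\le\mathbb E\sup_tM(t)\tilde L(t).\tag{3}$$

**Step 3: all coordinates.** Take independent copies $L_i,\tilde L_i$, and let $M_0(v)=e^{-u\,\mathrm{dist}(v,\mathcal V)}$ with $u>0$. In $\mathbb E\sup_{v\in\mathbb R^n}M_0(v)\prod_iL_i(v_i)$, replace $L_i$ by $\tilde L_i$, one index at a time.

At step $i$, condition on the other factors and maximize their product with $M_0$ over the other coordinates. The result is a positive bounded function of $v_i$. It is log-concave because $\mathcal V$ is convex. So (3) applies, and no replacement decreases the expectation.

Now let $u\to\infty$. Dominated convergence applies because $\sup\tilde L\le\exp(\tau^2\gamma^2/(2\tau^2+4))$, which is integrable. We obtain

$$\mathbb E\sup_{v\in\mathcal V}\prod_iL_i(v_i)\le\mathbb E\sup_{v\in\mathcal V}\prod_i\tilde L_i(v_i).\tag{4}$$

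**Step 4: the two sides of (4).** We use $1-e^{-t^2}\le[t]^2$ and the bound $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. They give

$$\mathbb E[L(t)\mid\varepsilon]\ge1+\lambda\varepsilon[t]-2p[t]^2\ge e^{\lambda\varepsilon[t]-(2p+4\lambda^2)[t]^2}=\exp\frac{K\varepsilon[t]-[t]^2}{8K^2}.$$

So the left side of (4) is at least $\mathbb E e^{S/(8K^2)}$, where $S$ is the supremum in the theorem.

For the right side we use the Gaussian infimum-convolution inequality [14]: for Lipschitz $\phi$,

$$\mathbb E\exp\Big(\inf_y\big\{\phi(y)+|\gamma-y|^2/2\big\}\Big)\le\exp\mathbb E\phi(\gamma).$$

The application below is a form of Vitale's bound on the Wills functional [15]. Condition on the set $T$ of indices where $\tilde L_i$ is nonconstant, and take $\phi(y)=\sup_{v\in\mathcal V}\sum_{i\in T}(\tau y_iv_i-v_i^2)$. Then

$$\mathbb E_\gamma\sup_{v\in\mathcal V}\exp\sum_{i\in T}\Big(\tau\gamma_iv_i-\frac{\tau^2v_i^2}2-v_i^2\Big)\le e^{\mathbb E\phi(\gamma)}=\exp\Big(\frac{\tau^2}4\,\Gamma\big(\tfrac2\tau\mathcal V_T\big)\Big).$$

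Therefore $\mathbb Ee^{S/(8K^2)}\le\exp(1600K^2\,\Gamma^*(\mathcal V))$. Jensen's inequality finishes the proof. ∎

## 4. A uniform law without a small-ball condition

In Sections 4–6 we rescale so that $\sigma=1$.

**Lemma 7 (trimming).** Let $W_1,\dots,W_n\ge0$ be i.i.d. with mean at most $\mu$. Let $J$ be the least number of terms whose deletion leaves a sum of at most $21n\mu$. Then $\mathbb P(J\ge j)\le e^{-2j}$ for integers $j\ge0$, and hence $\mathbb Ee^J\le2$.

*Proof.* We may assume $\mu>0$ and $j\ge1$. Let $S=\sum_i\min\{jW_i/(21n\mu),1\}$. If $S<j$, deleting the terms where the minimum equals $1$ shows that $J<j$. Since $\mathbb ES\le j/21$, Chernoff's bound gives $\mathbb P(S\ge j)\le(e/21)^j\le e^{-2j}$. ∎

The next lemma is the Ledoux–Talagrand contraction principle [16] with an offset.

**Lemma 8.** Let $\Phi$ be convex and nondecreasing, and let $\phi_i$ be $\Lambda$-Lipschitz with $\phi_i(0)=0$. Let $u_i(\theta)$ be bounded functions of an index $\theta$, and let $c(\theta)$ be bounded above. Then

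$$\mathbb E\Phi\Big(\sup_\theta\Big\{\sum_i\varepsilon_i\phi_i(u_i)+c\Big\}\Big)\le\mathbb E\Phi\Big(\sup_\theta\Big\{\sum_i\Lambda\varepsilon_iu_i+c\Big\}\Big).$$

*Proof.* By conditioning, it suffices to treat one coordinate. Let $A_\pm=\sup(\pm\phi(u)+c)$ and $B_\pm=\sup(\pm\Lambda u+c)$. From $|\phi(u)|\le\Lambda|u|$ we get $\max A_\pm\le\max B_\pm$. The Lipschitz property gives $A_++A_-\le B_++B_-$. Together these imply $\Phi(A_+)+\Phi(A_-)\le\Phi(B_+)+\Phi(B_-)$. ∎

Let $(F_j,\pi_j)$ be as in Theorem 1, and put $b_j=D_N(F_j)+\log(1/\pi_j)$. A *mixture* $\rho$ is a finitely supported distribution on pairs $(j,f)$ with $f\in F_j$.

**Proposition 9.** Fix a function $h$, an integer-valued weight $w(z)\ge0$ with $Pw\le2$, and numbers $\tau,\Lambda\ge1$ and $\eta>0$. Let $\chi:\mathbb R\to\mathbb R$ and $\psi(z,\cdot):[-\tau,\tau]\to\mathbb R$ be $\Lambda$-Lipschitz and vanish at $0$. Put

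$$a_f(z)=\big[\sqrt{w(z)}\,(f-h)(x)\big]_\tau,\qquad\psi_f(z)=\psi(z,a_f(z)).$$

For $n\le N$ and $s>0$, with probability at least $1-2e^{-s}$, every mixture satisfies

$$(P-P_n)\,\chi(\mathbb E_\rho\psi_f)\le\eta\,\mathbb E_\rho Pa_f^2+C_*\,\frac{\mathbb E_\rho b_j+s}{n}.$$

Here $C_*$ depends only on $\tau,\Lambda,\eta$. For a single class $F$ containing $h$, one may take $b_1=D_N(F,h)$.

Taking $w=1$ and $\psi(z,a)=\pm a^2$ shows that, for any law of $X$, clipped empirical and population distances are almost isometric on a convex class above the level $D_N/N$. This replaces the small-ball condition.

*Proof.* **Symmetrization.** Put $K=4\max\{\Lambda^2/(\eta\tau),1\}$, $C_1=\eta\tau^2C_K$, $C_*=42C_1$ and $\Phi(x)=e^{x/C_1}$. Write $U_\rho=\chi(\mathbb E_\rho\psi_f)$ and $A_\rho=\mathbb E_\rho a_f^2$. By Markov's inequality it suffices to prove $\mathbb E\Phi(S)\le2$, where

$$\begin{aligned}S&=\sup_\rho\big\{n(P-P_n)U_\rho-\eta nPA_\rho-C_*\mathbb E_\rho b_j\big\}\\&=\sup_\rho\big\{n(P-P_n)(U_\rho-\tfrac\eta2A_\rho)-\tfrac\eta2n(P+P_n)A_\rho-C_*\mathbb E_\rho b_j\big\}.\end{aligned}$$

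Replace $P$ by an independent empirical measure, using Jensen's inequality. The middle term is invariant under swapping points between the two samples, so we may insert random signs in the first term. Convexity of $\Phi$ then gives $\mathbb E\Phi(S)\le\frac12\mathbb E\Phi(S_1)+\frac12\mathbb E\Phi(S_2)$, where

$$S_1=\sup_\rho\Big\{\sum_i(4\varepsilon_iU_\rho-\eta A_\rho)(Z_i)-C_*\mathbb E_\rho b_j\Big\},$$

and $S_2$ is the same with $4U_\rho$ replaced by $2\eta A_\rho$.

In $S_1$, remove $\chi$ by Lemma 8. Both expressions are now linear in $\rho$, so we may restrict to point masses. Apply Lemma 8 again, to $\psi$ in $S_1$ and to the square multiplying $\varepsilon_i$ in $S_2$. Then bound the supremum over $j$ by a sum, and apply Theorem 6 conditionally on the sample. This gives

$$\mathbb E\Phi(S)\le\sum_je^{-42b_j}\,\mathbb Ee^{\Gamma^*(\mathcal V_j)},\qquad\mathcal V_j=\Big\{\big(\tau^{-1}\sqrt{w(Z_i)}\,(f-h)(X_i)\big)_{i\le n}:f\in F_j\Big\}.\tag{5}$$

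**Bounding $\Gamma^*$.** First let $\mathcal W$ be the set of value vectors of $F_j-h$ at some at most $N$ points, and let $v_0$ be the shortest vector in its closure. Convexity gives $|v-v_0|\le|v|$ on $\mathcal W$. For $0\le c\le1$ it follows that

$$\Gamma(c\mathcal W)\le\Gamma(c(\mathcal W-v_0))\le\Gamma(\mathcal W-v_0)\le D_N(F_j).\tag{6}$$

The last step uses continuity of $\Gamma$ under translation. If $h\in F_j$, then $v_0=0$ and the bound is $D_N(F_j,h)$.

By Lemma 7, deleting $J$ points leaves total weight at most $42N$. Each deleted coordinate contributes at most $\mathbb E\gamma_i^2=1$ to $\Gamma$. A remaining point of weight $w$ is equivalent to $w$ copies of weight one, because a sum of $w$ standard Gaussians has the law of $\sqrt w\gamma$.

Split these copies into 42 groups of size at most $N$, and apply (6) to each group. This gives $\Gamma^*(\mathcal V_j)\le J+42D_N(F_j)$. So the sum in (5) is at most $\mathbb Ee^J\sum_j\pi_j^{42}\le2$. ∎

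## 5. Proofs of the statistical results

### Proof of Theorem 1

The estimator combines the minmax rule of [1] with Q-aggregation [17]. It first compresses the functions by a bounded map that stays strictly increasing well beyond $[-1,1]$. A hard truncation at $\pm1$ would lose the localization that Proposition 9 needs.

**The estimator.** Let $\theta$ be odd and continuous, with $\theta(t)=t$ on $[0,1]$. Let it rise linearly from $1$ to $2$ on $[1,26]$ and equal $2$ beyond. Write $f^\circ=\theta\circ f$ and $h_\rho=\mathbb E_\rho f^\circ$. For a universal constant $C_0$ fixed below, define

$$q(\rho)=\tfrac12\widehat P\big(h_\rho^2+\mathbb E_\rho(f^\circ)^2\big)+\frac{C_0}N\mathbb E_\rho b_j,$$

$$\mathcal T(\rho,\rho')=q(\rho)-q(\rho')-2\,\mathbb E_{f\sim\rho,\,f'\sim\rho'}\,\widehat P\big[y(f^\circ-f'^\circ)\big]_2.$$

Choose $\hat\rho$ with $\sup_{\rho'}\mathcal T(\hat\rho,\rho')\le1/N$, and output $\hat f=h_{\hat\rho}$.

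Such a mixture exists. Partition $[-2,2]^N$ into small cells. In each cell containing the observed value vector of some $f^\circ$, keep one pair $(j,f)$ with nearly minimal $b_j$. On mixtures of these finitely many pairs, $\mathcal T$ is continuous, convex–concave and zero on the diagonal. The minimax theorem gives a $\hat\rho$ with value at most $0$ against all of them. If the cells and tolerances are small enough, its value against any mixture is at most $1/N$.

**The basic inequality.** Fix $g\in F_{j_0}$ with $R(g)<\infty$. Put $u_f=f^\circ-g^\circ$ and

$$W_\rho=(\mathbb E_\rho u_f)^2+\mathbb E_\rho\big(2g^\circ u_f+\tfrac38u_f^2\big)-2\,\mathbb E_\rho[yu_f]_2.$$

Then $|W_\rho|\le42$. Take $\rho'=\frac34\hat\rho+\frac14\delta_{(j_0,g)}$. The bilinear term of $\mathcal T$ is antisymmetric, so

$$4\mathcal T(\hat\rho,\rho')=\widehat P\Big(\tfrac78(\mathbb E_{\hat\rho}u_f)^2+\mathbb E_{\hat\rho}\big(2g^\circ u_f+\tfrac12u_f^2-2[yu_f]_2\big)\Big)+\frac{C_0}N(\mathbb E_{\hat\rho}b_j-b_{j_0}).$$

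By Jensen's inequality, the integrand is at least $W_{\hat\rho}$. Passing from $\widehat P$ to $P_N$ costs at most $84k/N$. Hence

$$P_NW_{\hat\rho}+\frac{C_0}N\mathbb E_{\hat\rho}b_j\le\frac{4+84k+C_0b_{j_0}}N.\tag{7}$$

On the other hand, $|t-[t]_2|\le t^2/8$ and (1) give

$$PW_\rho\ge R(h_\rho)-R(g^\circ)+\tfrac18\mathbb E_\rho Pu_f^2.\tag{8}$$

**Where $g$ is large.** Let $G=\{|g|\le13\}$. Since $|\mathbb E[Y\mid X]|\le1$, replacing $g$ by $g^\circ$ never increases the conditional risk. On $G^c$ it lowers that risk by at least $12^2-3^2$. So

$$R(g^\circ)\le R(g)-135P(G^c).\tag{9}$$

By Chernoff's bound, $P_N(G^c)\le2P(G^c)+s/N$ with probability at least $1-e^{-s}$. On this event, for all $\rho$,

$$(P-P_N)(W_\rho\mathbf 1_{G^c})\le126P(G^c)+42s/N.\tag{10}$$

**Where $g$ is moderate.** On $G$, write $t=(f-g)(x)$. Then $u_f=\theta(g+t)-\theta(g)$ is nondecreasing and 1-Lipschitz in $t$. It is constant on each of the half-lines $\pm t\ge39$, and

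$$|u_f|\ge\min(|t|,13)/26.\tag{11}$$

We apply Proposition 9 to the three terms of $W_\rho\mathbf 1_G$, with $h=g$, $\tau=195$ and $\Lambda=8$.

- For the first term take $w=\mathbf 1_G$ and $\chi(x)=\min(x^2,16)$.
- For the second take $w=\mathbf 1_G$ and $\chi(x)=x$.
- For the third take $w=\lfloor1+y^2\rfloor\mathbf 1_G$ and $\chi(x)=x$.

For the third term we must check that $[yu_f]_2$ is a Lipschitz function of $[\sqrt w\,t]_\tau$. It is 1-Lipschitz in $\sqrt w\,t$ because $|y|\le\sqrt w$. Now suppose $\sqrt w\,|t|\ge195$. If $|y|\le4$, then $|t|\ge39$. If $|y|>4$, then $|yt|\ge97$, and (11) gives $|yu_f|\ge2$. In both cases the value depends on $t$ only through its sign, as required.

In all three applications, (1) and (11) give $\mathbb E[a_f^2\mid X]\le\min(2t^2,\tau^2)\mathbf 1_G\le390^2u_f^2$. Choose $\eta=1/(24\cdot390^2)$ and $C_0=3C_*$. With probability at least $1-6e^{-s}$, for all $\rho$,

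$$(P-P_N)(W_\rho\mathbf 1_G)\le\tfrac18\mathbb E_\rho Pu_f^2+\frac{C_0}N(\mathbb E_\rho b_j+s).\tag{12}$$

**Conclusion.** Combining (7)–(10) and (12), with probability at least $1-7e^{-s}$,

$$R(\hat f)\le R(g)+\frac{4+84k+C_0b_{j_0}+(C_0+42)s}N.$$

Take $s=\log(7/\delta)$, and let $(j_0,g)$ approach the deterministic infimum in the theorem. For a single class the penalty cancels in $\mathcal T$, so the same analysis applies with $b_1=D_N(F,g)$. ∎

### Proof of Corollary 2

**Upper bounds.** For a linear subspace $\mathcal V$ we have $\Gamma(\mathcal V)=\dim\mathcal V$, which gives (a). The zero predictor has excess risk at most $1$.

For (b), use the spans of all subsets $S$ of the dictionary, with $\pi_S=2^{-|S|-1}\binom d{|S|}^{-1}$.

For (c), $f-g$ is nondecreasing on each piece of $g$. The monotone cone in $\mathbb R^m$ has $\Gamma=\sum_{i\le m}1/i$ [18]. Summing over the pieces and using concavity gives $D_N(F,g)\le q(g)\log(eN/q(g))$.

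**Lower bound in (a).** This is a standard missing-mass argument. Let $X=e_i$ with probability $p$ for each $i\le d'$, and $X=0$ otherwise. Let $Y=\langle\omega,X\rangle$ with uniform signs $\omega$. If at most $k$ sample points are nonzero, the adversary replaces them by $(0,0)$.

Suppose $u$ of the $d'$ basis vectors are unobserved. Their signs are then independent and uniform, so the excess risk is at least $pu/2$ with conditional probability at least $1/2$. Three choices give the three terms.

- If $d'=d$ and $p=1/(4\max(N,d))$, then $u\ge d/2$ with probability at least $1/2$.
- If $d'=1$ and $p=\min(k,N)/(2N)$, then $u=1$ with probability at least $1/2$.
- If $d'=1$ and $p=\min\{1/2,\log(1/(4\delta))/(2N)\}$, then $u=1$ with probability at least $4\delta$. ∎

### Proof of Theorem 3

Define the antisymmetric statistic

$$\mathcal T(f,f')=\widehat P\Big[\Big(y-\frac{f+f'}2\Big)[f'-f]\Big]_2.$$

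Let $\hat f\in F$ minimize $\sup_{f'\in F}\mathcal T(f,f')$ to within $1/N$. With $t=(f-f^*)(x)$, the integrand of $\mathcal T(f,f^*)$ is at least

$$\psi_f=\big[\tfrac12[t]^2-\xi[t]\big]_2.$$

The moment assumptions give $P\psi_f\ge(\frac12-\frac5{32})P[t]^2\ge\frac13P[t]^2$.

Take $w=\lfloor1+\xi^2\rfloor$ and $\tau=5$. The function $\psi_f$ is 2-Lipschitz in $\sqrt w\,t$. If $\sqrt w\,|t|\ge5$, it depends on $t$ only through its sign: for $|\xi|\le4$ we have $|t|\ge1$, and for $|\xi|>4$ we have $|\xi[t]|\ge4$. Also $Pa_f^2\le25P[t]^2$.

Apply Proposition 9 with $h=f^*$ and $\eta=1/300$. With probability at least $1-\delta$, for all $f\in F$,

$$\mathcal T(f,f^*)\ge\tfrac14P[f-f^*]^2-r,\qquad r=C\,\frac{D_N(F,f^*)+k+\log(2/\delta)}N.$$

Antisymmetry gives $\sup_f\mathcal T(f^*,f)\le r$. Hence $\mathcal T(\hat f,f^*)\le r+1/N$, and $P[\hat f-f^*]^2\le8r+4/N$. ∎

## 6. The ensemble: proof of Theorem 4

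The algorithm is a boosting scheme. Put $\kappa=1/218$, $\tau=8/\kappa$, $\alpha=\kappa/4$ and $D=D_N(F)$.

**One round.** The input is a function $h$ with $|h|\le1$, a fresh block of $n$ points, and a number $U\ge\max(k,1)$. Define

$$w=\lfloor1+y^2\rfloor,\qquad\zeta=\frac{y-h(x)}{\sqrt w}\in[-2,2],\qquad\phi(z,a)=2\zeta a-\kappa a^2,$$

and let $a_f=[\sqrt w(f-h)]_\tau$. If $n<48U$, return $h$. Otherwise:

1. Draw $\lceil e^{4U}\rceil$ independent uniformly random subsets $T$ of the block.
2. For each $T$, let $f_T\in F$ maximize $\sum_T\phi(z,\sqrt w(f-h))$ to within $1$. This is least squares with weights $w$ and responses $h+(y-h)/(\kappa w)$.
3. Select the $T$ with the largest score $S=\sum_T\phi(z,a_{f_T})$. If $S\le0$, return $h'=h$. Otherwise return $h'=\big[h+\alpha[f_T-h]_\tau\big]$.

We may assume $\inf_FR<\infty$. Fix $g\in F$ with $R(g)\le\inf_FR+1/N$, and put $\Delta(h)=R(h)-R(g)\le4$. We claim that with probability at least $1-5e^{-U}$,

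$$\Delta(h')\le(1-\alpha/2)\Delta(h)+C(D+U)/n.\tag{13}$$

This is trivial if $n<48U$, so assume $n\ge48U$.

**Some score is large.** Put $a=\sqrt w(g-h)$, so that $Pa^2\le2P(g-h)^2$. By Lemma 7, with probability at least $1-e^{-U}$ we can delete at most $U$ clean points so that the remaining sum of $a^2$ is at most $21nPa^2$. Delete the corrupted indices too, and call the remaining set $I$.

Following Catoni [19], put $\varphi(u)=\min(u+u^2/2,1)$, which satisfies $e^{-\varphi(u)}\le1-u+u^2/2$. Take $u=\kappa\zeta a$. By Markov's inequality, with probability at least $1-e^{-U}$ the clean block satisfies

$$\sum\varphi(u)\ge nP(u-u^2/2)-U.$$

Restricting to $I$ lowers this sum by at most $2U$. Therefore

$$\sum_I\phi(z,a)\ge nP(2\zeta a)-109\kappa\,nPa^2-6U/\kappa\ge n\Delta(h)-CU.$$

A random subset lies in $I$ with probability at least $2^{-2U}$. Given this, it carries at least half of the last sum with probability at least $1/2$, by symmetry with its complement in $I$. So with probability at least $1-e^{-U}$, one of the drawn subsets has both properties.

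Clipping $a$ at $\tau$ can only increase $\phi(z,a)$, because $\tau\ge|\zeta|/\kappa$. The definition of $f_T$ then gives

$$S\ge n\Delta(h)/2-CU.\tag{14}$$

**A large score gives progress.** Put $G(f)=P(2\zeta a_f-\frac\kappa2a_f^2)$. By Hoeffding's inequality, all drawn subsets have size at least $n/4$ with probability at least $1-e^{-U}$.

Apply Proposition 9 to the clean points of each drawn subset, with $\chi(x)=-x$ and $\eta=\kappa/2$, and take a union bound. The outliers change each score by at most $Ck$. So with probability at least $1-e^{-U}$,

$$S\le|T|\,G(f_T)+C(D+U).\tag{15}$$

For $v=[f-h]_\tau$ we have $|v|\le|a_f|$ and $|\sqrt w\,v-a_f|\le wv^2/(4\tau)$. Hence

$$R(h)-R(h+\alpha v)=\alpha P\big(2\zeta\sqrt w\,v-\alpha v^2\big)\ge\alpha P\big(2\zeta a_f-(2/\tau+\alpha)v^2\big)\ge\alpha G(f).$$

The final clipping to $[-1,1]$ does not increase the risk.

If $S>0$, then (14) and (15) give $G(f_T)\ge\Delta(h)/2-C(D+U)/n$, which proves (13). If $S\le0$, then (14) gives $\Delta(h)\le CU/n$, and (13) holds again.

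**Iteration.** Let $q=1-\alpha/4$, so that $1-\alpha/2\le q^2$. Let $n_j=\lfloor(1-q)q^jN\rfloor$, and let $J=O(\log N)$ be the last index with $n_J\ge1$. If there is no such index, then $N\le C$ and we output $0$.

Start from $h=0$. Run rounds $j=J,\dots,0$ on consecutive blocks of sizes $n_j$, with $U_j=V+3+2\log(j+2)$. Since the corruption is non-anticipating, each clean block is independent of the current $h$. The failure probabilities sum to less than $\delta$, and (13) gives

$$\Delta(\hat f)\le4q^{2J+2}+C\sum_{j=0}^Jq^{2j}\,\frac{D+U_j}{n_j}\le C\,\frac{D+V}N.$$

The number of fits is at most $\sum_j\lceil e^{4U_j}\rceil\le e^{CV}\log^C(eN)$. ∎

## 7. Hardness: proof of Theorem 5

We represent parity on typical inputs by a low-degree polynomial, as Daniely does in [13]. We then use the high-confidence guarantee to change the measure on the atypical inputs.

Suppose the algorithm exists. Let $K$ be a large constant, $\ell=\lceil K^{2/3}\rceil$ and $\beta=1-2\nu$. Encode $I$ by the vector $X=(\mathbf 1_{S\subset I})_{|S|\le\ell}$, which has dimension $d\le(n+1)^\ell$.

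**A linear predictor.** Put $\Sigma=\sum_{i\in I}\omega_i$. The parity $\prod_{i\in I}\omega_i$ is a function of $\Sigma$, and $\Sigma$ takes at most $\ell+1$ values in $[-\ell,\ell]$. Lagrange interpolation gives a polynomial $p$ of degree at most $\ell$ that equals the parity at these values. It satisfies $|p|\le H:=(\ell+1)K^\ell$ on $[-K,K]$, and $p(\Sigma)$ is a linear function of $X$.

With probability $1-o(1)$ we have $|\sum_{i\le n}\omega_i|\le n/K$. Fix such an $\omega$. Let $Q$ be the law of $(X,Y)$ and let $E=\{|\Sigma|>\ell\}$. Hoeffding's inequality for sampling without replacement gives

$$Q(E)\le q_K:=2e^{-(\ell-1)^2/(2K)}.$$

In particular, $\epsilon_K:=200\,q_K\log H\to0$ as $K\to\infty$.

Define $P$ by multiplying $Q$ by $H^{-2}$ on $E$ and renormalizing. Then $dQ/dP\le H^{2\cdot\mathbf 1_E}$. For large $K$, the linear predictor $\beta p(\Sigma)$ has $P$-risk at most

$$1-\beta^2+(1+H)^2P(E)\le1-\beta^2+8q_K.$$

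**Change of measure.** Run the algorithm with $N=\lceil nd^a\rceil$ and $\delta=e^{-\epsilon_KN}/100$. By Markov's inequality for the number of sample points in $E$, we have $dQ^N/dP^N\le e^{\epsilon_KN}$ with $Q^N$-probability at least $0.99$.

So even when the sample comes from $Q$, the guarantee for $P$ holds with probability at least $0.98$. Clipping the output to $[-1,1]$ then gives

$$R_Q([\hat f])\le R_P(\hat f)+4q_K\le1-\beta^2+12q_K+a\epsilon_K+o(1)\le1-\beta^2/2,$$

provided first $K$ and then $n$ are large.

**The distinguisher.** With uniform labels, every predictor has risk at least $1$. Estimating the risk of $[\hat f]$ on $n$ fresh examples therefore distinguishes the two cases with advantage $0.98-o(1)$. This takes polynomial time and uses $N+n=n^{O(aK^{2/3})}\le n^{cK}$ examples, which contradicts the assumption. ∎

## References

1. J. Kwon, G. Lecué, M. Lerasle. A MOM-based ensemble method for robustness, subsampling and hyperparameter tuning. arXiv:1812.02435.
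2. G. Lugosi, S. Mendelson. Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.*, 2020.
3. G. Lecué, M. Lerasle. Robust machine learning by median-of-means: theory and practice. *Ann. Statist.*, 2020.
4. R. I. Oliveira, L. Resende. Trimmed sample means for robust uniform mean estimation and regression. 2025.
5. S. Mendelson. An unrestricted learning procedure. *J. ACM*, 2019.
6. Y. Li, M. Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
7. A. Saumard. On optimality of empirical risk minimization in linear aggregation. *Bernoulli*, 2018.
8. J. Mourtada, T. Vaškevičius, N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919.
9. A. Tajdini, J. C. H. Lee, J. Scarlett, K. Jamieson. Optimal linear regression without a variance. arXiv:2611.27983.
10. D. van der Hoeven, N. Zhivotovskiy, N. Cesa-Bianchi. High-probability risk bounds via sequential predictors. arXiv:2308.07588.
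11. T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
12. M. Alekhnovich. More on average case vs approximation complexity. *FOCS*, 2003.
13. A. Daniely. Complexity theoretic limitations on learning halfspaces. *STOC*, 2016.
14. S. Bobkov, F. Götze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. *J. Funct. Anal.*, 1999.
15. R. Vitale. The Wills functional and Gaussian processes. *Ann. Probab.*, 1996.
16. M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
17. G. Lecué, P. Rigollet. Optimal learning with Q-aggregation. *Ann. Statist.*, 2014.
18. D. Amelunxen, M. Lotz, M. McCoy, J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference*, 2014.
19. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.*, 2012.
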